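\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newenvironment{pf}{\noindent{\bf Proof: }}{\hfill$\square$\medskip}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
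\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title{\Large Theta coordinates and arithmetic compactifications\\
of Hilbert modular varieties of level $\Gamma_1(\fc,\fn)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $\fo$ and $\fd$ denote the integers and the different of a totally
real field $F$, and $d=[F:\Q]$. We put $F_\R=F\otimes\R$ and
$\mathfrak f^*=\mathfrak f^{-1}\fd^{-1}$. The index $+$ means ``totally
positive''. We fix a fractional ideal $\fc$, an ideal $\fn$ prime to $\fc$ and
to the discriminant with $\fn\nmid2$ and $\fn\nmid3$, and a connected group
$\Gm\subset D\subset\mathrm{Res}^F_\Q\Gm$. Set
$$\Lambda=\Z[1/\Nm(\fn)],\qquad \fo_{D+}^\times=\fo_+^\times\cap D(\Q),\qquad
U=\fo^\times\times\fo_{D+}^\times ,$$
and regard $\fo^\times$ as the first factor of $U$.

Let $M^1$ be the fine moduli scheme of Hilbert--Blumenthal abelian varieties
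(HBAV) $A$ with a $\fc$-polarization $\lambda$ and a level structure
$\alpha:(\fo/\fn)(1)\hookrightarrow A[\fn]$. It is normal, and it is flat and
quasi-projective of relative dimension $d$ over $\Lambda$ (\cite{DP},
\cite[Thm.~4.1]{DT}). The group $\fo_{D+}^\times$ acts on $M^1$ through a finite
quotient by scaling $\lambda$. The scheme $M=M^1/\fo_{D+}^\times$ is the Hilbert
modular variety of level $\Gamma=\Gamma_1^D(\fc,\fn)$.

\medskip
The aim of this article is a short proof of M.~Dimitrov's theorem
\cite[Thm.~7.2]{Dim}, which attaches to every admissible fan a toroidal
compactification of $M^1$ and of $M$ over $\Lambda$, ramified cusps included.

The difficulty is that the boundary is given by formal charts, whose coordinates
$q^\xi$ are not algebraic functions of the moduli. Two ways of overcoming it are
in use. M.~Rapoport \cite{Rap}, followed in \cite{Ch90} and \cite{Dim}, proves a
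formal descent theorem by means of an open immersion criterion for rigid spaces.
To apply it one must uniformize abelian schemes over artinian thickenings.
G.~Faltings and C.-L.~Chai \cite{FC}, followed by K.-W.~Lan \cite{Lan13}, use
Artin approximation, the Kodaira--Spencer map and the converse of Mumford's
construction over bases of any dimension. The treatments by normalization or by
quotients \cite{Lan17,MP,Dia} start from a compactification built in one of
these two ways.

Our point is that algebraic coordinates can simply be written down. If
$\vartheta(w)=\sum_m q^{c(m^2+2mw)}$, then at a suitable auxiliary level
$$q^{2cvw}\,\frac{\vartheta(v+w)\,\vartheta(0)}{\vartheta(v)\,\vartheta(w)}
=q^{2cvw}(1+\cdots)$$
is a rational function on the moduli space. These functions define a rational
map to a toric scheme, and the required chart is an open subset of the
normalization of that toric scheme. Thus no formal descent, approximation theorem
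or deformation theory is needed. Besides Mumford's construction, which enters the
statement, we use uniformization and theta functions over a \emph{field},
Zariski's main theorem, and quotients by finite groups. The same argument gives
properness, and we also prove the uniqueness assertion, which is admitted in
\cite{Dim}.

Several ideas are borrowed. For $F=\Q$ the model is the study of the cusps by
normalization over the $j$-line, where $1/j=q+\cdots$ \cite{KM}. Theta constants
were used to study the boundary of Siegel varieties by J.-I.~Igusa \cite{Ig} and,
over $\Z[1/2]$, by Chai \cite{Ch85}; these are the closest precedents known to
us. Viewing the charts as moduli of $1$-motives is standard \cite{Bry,FC}, and so
is descending from a principal level by a finite quotient (see \cite{Dia}).

Two expressions in \cite[Thm.~7.2]{Dim} must be read correctly. For an arbitrary
fan the compactification is an algebraic space, which is also what the proof in
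\cite{Dim} produces. It is a projective scheme if the fan is projective, in
particular whenever $d\le2$. At a ramified cusp, the product with a cyclotomic
ring is a twisted product. Examples \ref{ex:twist} and \ref{ex:space} show that
the literal readings are false, so neither point is a loss of strength.

\medskip
We first recall the results of Mumford and Raynaud and describe the local charts.
We then construct the theta coordinates, use them to algebraize each chart, and
glue.

\section{The constructions of Mumford and Raynaud.}

The ideal $\fb$ runs through a fixed set of representatives of the ideal classes,
and $\fa=\fb\fc$. Consider the $\Lambda$-tori
$$T=\Hom(\fa,\Gm),\qquad S_\fb=\Hom(\fa\fb,\Gm),$$
with characters written $z\mapsto z^a$ and $q\mapsto q^\xi$.

\medskip
\noindent{\bf Periods.}
A point $q$ of $S_\fb$ defines an $\fo$-linear map $\fb\to T$, $b\mapsto q(b)$,
by $q(b)^a=q^{ab}$. The $N$-torsion of the $1$-motive $Q_q=[\fb\to T]$ is
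$$Q_q[N]=\{(z,b)\in T\times\fb\mid z^N=q(b)\}\big/\{(q(b),Nb)\mid b\in\fb\},$$
an extension of $\fb/N\fb$ by $T[N]$. An element $(u,\epsilon)\in U$ sends $q$ to
the point $q'$ with $q'^{\,\xi}=q^{u^2\epsilon\xi}$. It induces the isomorphism
$Q_q\cong Q_{q'}$ given by $u$ on $T$ and by $(u\epsilon)^{-1}$ on $\fb$.

\begin{theo}\label{mumford}
{\rm(Mumford \cite{Mu72}; see \cite[Ch.~III]{FC}, \cite[\S4]{Rap})}
Let $R$ be an excellent normal domain over $\Lambda$, complete for the $t$-adic
topology, with $t\ne0$ a non-unit. Let $q\in S_\fb(R[1/t])$ satisfy
$q^\xi\in\sqrt{tR}$ for all $\xi\in(\fa\fb)_+$. There is a semi-abelian scheme
over $R$, with toric fibres along $t=0$, whose restriction $A_q$ to $R[1/t]$ is a
$\fc$-polarized HBAV with $A_q[N]=Q_q[N]$ for all $N$. The construction commutes
with continuous base change and is functorial in $Q_q$. In particular
$(u,\epsilon)$ induces $(A_q,\epsilon^{-1}\lambda)\cong(A_{q'},\lambda)$.
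\end{theo}

\noindent{\bf Uniformization.}
From now on $V$ denotes a complete discrete valuation ring over $\Lambda$, and
$E$ its fraction field. The \emph{slope} of $q\in S_\fb(E)$ is the element
$y\in F$ such that $\val(q^\xi)=\Tr(\xi y)$ for all $\xi$. Theorem \ref{mumford}
applies over $V$ exactly when $y$ is totally positive.

\begin{theo}\label{raynaud}
{\rm(Grothendieck \cite[Exp.~IX]{SGA}, Raynaud \cite{Ray}; see \cite{BL},
\cite[\S4]{Rap})}

{\rm(i)} After a finite extension of $E$, a $\fc$-polarized HBAV over $E$ either
has good reduction or is isomorphic to some $A_q$.

{\rm(ii)} One has $A_q^{\rm rig}=T^{\rm rig}/q(\fb)$. An isomorphism
$A_q\cong A_{q'}$ of $\fc$-polarized HBAV exists only if $q$ and $q'$ belong to
the same $S_\fb$, and each one is induced by a unit $u\in\fo^\times$.
\end{theo}

\section{$(R,\fn)$-components and local charts.}

Let $\Xi_\fb\to S_\fb$ be the finite \'etale scheme of $\fo$-linear embeddings
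$\alpha:(\fo/\fn)(1)\hookrightarrow Q_q[\fn]$. The group $U$ acts on
$\Xi=\coprod_\fb\Xi_\fb$. The next lemma translates this into the notation of
\cite{Dim}.

Put $L=\fb\oplus\fa^*$. For an $\fo$-linear injection
$\beta=(\beta_1,\beta_2):\fn^{-1}\fd^{-1}/\fd^{-1}\hookrightarrow\fn^{-1}L/L$,
let $\fb'/\fb$ be the image of $\beta_1$, let $n$ be its exponent, and let
$X=\fa\fb'$.

\begin{lemma}\label{components}
The connected components $\cC$ of $\Xi_\fb$ correspond to the classes of
injections $\beta$ for the relation
$$(\beta_1,\beta_2)\sim(h\beta_1,\beta_2+x\beta_1),\qquad
h\in(\Z/n)^\times,\ x\in(\fa\fb)^*.$$
A choice of $\beta$ identifies $\cC$ with $S_\cC\times\Spec\Lambda[\zeta_\cC]$,
where $S_\cC=\Spec\Z[q^\xi;\xi\in X]$ and $\zeta_\cC$ is a primitive $n$-th root
of unity. The stabilizer of $\cC$ in $U$ is
$$\fo^\times_{\overline\cC}=\{(u,\epsilon)\mid u-1\in\fn\fb'\fb^{-1},\
u\epsilon\in(\Z/n)^\times+\fb\fb'^{-1}\}.$$
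\end{lemma}

\begin{pf}
Adjoin to $\Q(S_\fb)$ compatible roots of unity $e(r)$, $r\in\Q/\Z$, and
compatible monomials $q^\xi$, $\xi\in F$. The Galois group consists of the pairs
$(x,h)\in((\fa\fb)^*\otimes\widehat\Z)\rtimes\widehat\Z^\times$, acting by
$e(r)\mapsto e(hr)$ and $q^\xi\mapsto e(\Tr x\xi)q^\xi$. Identify
$\fn^{-1}L/L$ with $Q_q[\fn]$ by sending $(b,a^*)$ to the point
$a\mapsto q^{ab}e(\Tr aa^*)$ of $T$. Embeddings $\alpha$ become injections
$\beta$, and $(x,h)$ sends $\beta$ to
$(h^{-1}\beta_1,\beta_2+h^{-1}x\beta_1)$. This gives the orbits. The stabilizer
of $\beta$ is defined by $h\equiv1\bmod n$ and $x\in X^*\otimes\widehat\Z$. Its
fixed field is $\Q(\zeta_\cC)(q^\xi;\xi\in X)$, and $\cC$ is the normalization of
$S_\fb$ in this field.

Finally, $(u,\epsilon)$ sends the class of $\beta$ to that of
$((u\epsilon)^{-1}\beta_1,u\beta_2)$. The two agree if and only if $u\epsilon$
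acts on $\fb'/\fb$ as an integer and $(u-1)\beta_2$ vanishes on $\ker\beta_1$.
Now $\ker\beta_1\cong\fo/\fn\fb'\fb^{-1}$, and $\beta_2$ is injective on it.
\end{pf}

So the $U$-orbits of components of $\Xi$ are the isomorphism classes of
$(R,\fn)$-components of \cite[Def.~3.2]{Dim}, and the choice of $\beta$ is what
is called there a uniformization. For $M^1$ one uses the $\fo^\times$-orbits,
that is, the case $D=\Gm$. The group $\fo^\times_{\overline\cC}$ acts on
$\zeta_\cC$ through the class of $u\epsilon$ in $(\Z/n)^\times$. We write
$\fo_\cC^\times$ for the kernel of this action and $H_\cC$ for its image. An
additional index $1$ means that $\epsilon=1$.

\begin{defin}
A $\Gamma$-admissible fan $\Sigma$ assigns to each component $\cC$ of $\Xi$ a
rational polyhedral fan $\Sigma^\cC$ with support $F_{\R+}\cup\{0\}$. The
assignment must be $U$-equivariant, $(u,\epsilon)$ acting on $F_\R$ by
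$u^2\epsilon$, with finitely many orbits of cones.
\end{defin}

Fix such a fan. By a cone we mean a nonzero cone, together with its component.
There are finitely many cones modulo $\fo^\times$, and $\fo^\times$ acts properly
on the space of rays of $F_{\R+}$. Hence the following set is finite:
\begin{equation}\label{finite}
\{u\in\fo^\times\mid u^2\sigma\cap\sigma\ne\{0\}\text{ in $F_\R$ for some cone }\sigma\}.
\end{equation}

\noindent{\bf The charts.}
Let $\Xi\subset\Xi_\Sigma$ be the torus embedding defined by $\Sigma$. Its
completion along the boundary is
$$\Xi_\Sigma^\wedge=\coprod_\cC S^\wedge_{\Sigma^\cC}\times\Spec\Lambda[\zeta_\cC]
=\bigcup_\sigma\Spf R_\sigma .$$
Here $R_\sigma$ is the $t$-adic completion of
$\Lambda[\zeta_\cC][q^\xi;\xi\in X\cap\check\sigma]$, where $t=q^{\xi_0}$ for any
$\xi_0\in(\fa\fb)_+$. It is an excellent \cite{Va} normal domain. The HBAV $A_q$
with its tautological level structure $\alpha$ defines
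$$f_\sigma:\Spec R_\sigma[1/t]\longrightarrow M^1 .$$
These are the charts that occur in Dimitrov's theorem. By Theorem \ref{mumford}
they are compatible with passage to faces and with $U$, if $(u,\epsilon)$ acts on
$M^1$ by $\lambda\mapsto\epsilon^{-1}\lambda$.

\medskip
\noindent{\bf The auxiliary level.}
Let $N$ be a multiple of $\Nm(\fn)$ and let $G=\mathrm{GL}_{2d}(\Z/N)$. Let $M'$
be the normalization of $M^1$ in the $G$-torsor over $M^1_\Q$ of
$\Z/N$-bases of $A[N]$. Let $\Xi'$ be the normalization of $\Xi$ in the
$G$-torsor over $\Xi_\Q$ of bases of $Q_q[N]$. We do not invert $N$. By
normality, $M'/G=M^1$ and $\Xi'/G=\Xi$.

The splitting field of $Q_q[N]$ over $\Q(S_\fb)$ is generated by $\zeta_N$ and
the $q^{ab/N}$. Therefore each component of $\Xi'$ has the form
$$\Spec\Lambda[\zeta_N][q^\xi;\ \xi\in N^{-1}\fa\fb].$$
Give it the fan of the component of $\Xi$ below it, and define $\Xi'_\Sigma$,
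$\Xi'^{\wedge}_\Sigma$ and $R'_\sigma$ as before. Then
$\Xi'_\Sigma/G=\Xi_\Sigma$. The equality $A_q[N]=Q_q[N]$ gives morphisms
$$f'_\sigma:\Spec R'_\sigma[1/t]\longrightarrow M',$$
at first over $\Q$, and then over $\Lambda$ because $R'_\sigma$ is normal and
$M'\to M^1$ is finite. They are compatible with faces and with $G\times U$.

A unit $u$ that preserves a component of $\Xi'$ is congruent to $1$ modulo $N$.
Indeed, the surjection $(\Z/N)^{2d}\cong Q_q[N]\to\fb/N\fb$ is constant on the
generic fibre of that component, and $u$ multiplies it by $u^{-1}$. Take $N$ so
large that no element $u\neq1$ of (\ref{finite}) satisfies this congruence. Then
the translates of each $\Spf R'_\sigma$ under $\fo^\times$ are pairwise disjoint.
Hence
$$\fX'=\Xi'^{\wedge}_\Sigma/\fo^\times$$
is a formal scheme, each $\Spf R'_\sigma$ is open in it, and finitely many of
them cover it.

\medskip
\noindent{\bf Traits.}
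A \emph{trait} of $R_\sigma$ is a homomorphism $R_\sigma\to V$ with
$0<\val(t)<\infty$. By completeness of $V$, this is the same thing as an
$E$-point of the component of $\sigma$ with slope in $\sigma\setminus\{0\}$. So
the traits of $\Xi_\Sigma^\wedge$ form the set $\Xi(E)_+$ of points with totally
positive slope. The same holds with primes.

\begin{lemma}\label{traits}
The nonempty fibres of the map $f:\Xi(E)_+\to M^1(E)$ defined by the charts are
the $\fo^\times$-orbits. The image of $f$ is disjoint from $M^1(V)$. After a
finite extension of $E$, any point of $M^1(E)$ lies in $M^1(V)$ or in the image
of $f$. If $E$ has characteristic $0$, the same is true of
$f':\Xi'(E)_+\to M'(E)$.
\end{lemma}

\begin{pf}
This is Theorem \ref{raynaud}, the level structures being carried along by
$A_q[N]=Q_q[N]$. In the case of good reduction, the action of $\fo$, $\lambda$
and $\alpha$ extend over $V$ by the N\'eron property, since $\Nm(\fn)$ is
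invertible. A point of $M'(E)$ above $M^1(V)$ lies in $M'(V)$ by finiteness.
\end{pf}

\section{Theta coordinates.}

We recall two classical facts.

\smallskip
(a) Let $B$ be an abelian variety over $E$ with
$B^{\rm rig}=T_1^{\rm rig}/q(\fb)$, where $T_1=\Hom(2c\fb,\Gm)$ and $c\in\fc_+$.
Riemann's series
$$\theta(z)=\sum_{m\in\fb}q^{cm^2}z^{2cm}$$
converges on $T_1$ and satisfies
\begin{equation}\label{functional}
\theta(z^{-1})=\theta(z),\qquad
\theta(q(b)z)=q^{-cb^2}z^{-2cb}\,\theta(z)\quad(b\in\fb).
\end{equation}
Its zeros define a symmetric theta divisor on $B$, for the principal polarization
given by the isomorphism $b\mapsto2cb$ from periods to characters
(\cite[\S2]{BL}, \cite[Ch.~6]{FvdP}).

\smallskip
(b) Over an algebraically closed field of characteristic $0$, the symmetric theta
divisors of a principally polarized abelian variety $B$ form one orbit under
translation by $B[2]$. Each of them is determined by its multiplicities at the
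points of $B[2]$. Indeed, these give the quadratic form $e_*$ of the divisor, and
a nontrivial translation multiplies $e_*$ by a nontrivial character
\cite[\S2]{Mu66}.

\medskip
For a cone $\sigma$ of $\Xi'$ put $R=R'_\sigma$ and $I=\sqrt{tR}$. The ideal $I$
is generated by the $q^\xi$ such that $\Tr(\xi y)>0$ for all
$y\in\sigma\setminus\{0\}$. Let $K\subset\Frac R$ be the residue field of $M'$ at
the image under $f'_\sigma$ of the generic point. Over $\Frac R$, the HBAV $A_q$
comes from a $\fc$-polarized HBAV $A$ over $K$ whose $N$-torsion points are all
rational. By the Weil pairing, $\zeta_N\in K$.

\begin{prop}\label{theta}
If $N$ is sufficiently divisible, then for every cone $\sigma$ of $\Xi'$ there is
a homomorphism $N^{-1}\fa\fb\to K^\times$, $\xi\mapsto g_\xi$, such that
$g_\xi\in q^\xi(1+I)$.
\end{prop}

\begin{pf}
The assertion is invariant under $\fo^\times$. So we need only treat finitely
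many pairs $(\fb,\sigma\subset F_\R)$, independent of $N$, and we fix one. Let
$(a_i)$ and $(b_j)$ be $\Z$-bases of $\fa$ and $\fb$. The set of $\xi$ for which
$q^\xi(1+I)$ meets $K$ is a group. It suffices to show that it contains the
generators $a_ib_j/N$, since we can then choose the $g_\xi$ on a basis.

\smallskip
\noindent{\it Choice of $N$.}
Fix $c_0\in\fc_+$. For each of the finitely many generators $y$ of $\sigma$, the
form $\Tr(yc_0m^2)$ is positive definite. So there is a convex neighbourhood
$\Omega$ of $0$ in $F_\R$ such that
\begin{equation}\label{small}
\Tr\big(yc_0(m^2+2mw)\big)\ge\tfrac12\Tr(yc_0m^2)
\qquad(y\in\sigma,\ m\in\fb,\ w\in\Omega).
\end{equation}
Choose a positive integral multiple $c$ of $c_0$ with all $a_i/c\in\Omega$. Then
take $N$ such that all $2b_j/N\in\Omega$ and $N\fa\subset4c\fb$.

Fix $a=a_i$, and put $v=a/2c$ and $w=b_j/N$. The four elements $0,v,w,v+w$ lie in
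$\Omega\cap N^{-1}\fb$. For $s\in\Omega\cap N^{-1}\fb$, the point
$q(s):a'\mapsto q^{a's}$ of $T$ defines an $N$-torsion point of $A_q$. By
(\ref{small}), the series
$$\vartheta(s)=\theta(q(s))=\sum_{m\in\fb}q^{c(m^2+2ms)}$$
converges in $R$ to an element of $1+I$.

\smallskip
\noindent{\it The theta divisor is defined over $K$.}
Let $E$ be the completion of $\Frac R$ at a height one prime containing $t$, so
that $A_E^{\rm rig}=T^{\rm rig}/q(\fb)$. The kernel of
$T\to T_1=\Hom(2c\fb,\Gm)$ is killed by $N/2$, so it is a group of $K$-rational
points of $A$. Let $B$ be the quotient of $A$ by this group. The points of $B[2]$
come from $A[N]$, so they are $K$-rational.

By (a), $\theta$ defines a symmetric theta divisor $\Theta$ on $B_E$. Its
polarization is defined over $K$, because its pull-back to $A$ is the
polarization attached to $2c\in\fc_+$. By (b), $\Theta$ is defined over
$\overline K$. Its Galois conjugates have the same multiplicities at the points
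of $B[2]$, so by (b) again it is defined over $K$.

\smallskip
\noindent{\it The coordinate.}
Since $a=2cv$, equation (\ref{functional}) shows that
$$r(z)=z^a\,\theta(q(v)z)/\theta(z)$$
is invariant under $q(\fb)$. It is therefore a rational function on $A_E$. Its
divisor is the difference of two translates of the pull-back of $\Theta$ by
points of $A[N]$, so it is defined over $K$. Hence $r/r(1)\in K(A)$. The value of
this function at the $K$-rational point $q(w)$ is
$$q^{aw}\,\frac{\vartheta(v+w)\,\vartheta(0)}{\vartheta(v)\,\vartheta(w)}
\ \in\ K\cap q^{a_ib_j/N}(1+I),$$
as required.
\end{pf}

From now on $N$ is fixed, subject to all the conditions above.

\section{Algebraization of the local charts.}

We shall use twice the following consequence of faithful flatness: if
$\cO\to\cO'$ is a flat local homomorphism of local domains, then
\begin{equation}\label{flat}
\cO=\cO'\cap\Frac\cO .
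\end{equation}

\begin{prop}\label{chart}
Keep the notation $\sigma$, $R$, $K$. Then $K$ is the function field of a
component of $M'$. There is a normal affine $\Lambda$-scheme $W_\sigma$ of finite
type with function field $K$, and a closed subset $Z_\sigma\subset W_\sigma$,
such that:

{\rm(i)} $\cO(W_\sigma)\subset R$, and $R$ is its completion along $Z_\sigma$;

{\rm(ii)} the birational map $\rho$ from $W_\sigma$ to that component restricts
to an open immersion $W_\sigma\setminus Z_\sigma\hookrightarrow M'$, which
induces $f'_\sigma$ on $\Spec R[1/t]$.
\end{prop}

\begin{pf}
(i) Let $P$ be the toric ring whose completion is $R$. The substitution
$q^\xi\mapsto g_\xi$ extends to a continuous $\Lambda[\zeta_N]$-endomorphism
$\gamma$ of $R$. It induces the identity on $\bigoplus I^k/I^{k+1}$, so it is an
automorphism. Thus $P_1=\gamma(P)$ is a finitely generated subring of $K$, and
$R$ is its completion at $t_1=\gamma(t)\in tR^\times$.

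In particular $K$ has transcendence degree at least $d=\dim M'_\Q$. So $K$ is the
function field of a component of $M'$, and it is finite over $\Frac P_1$. Let $C$
be the normalization of $P_1$ in $K$. It is finite over $P_1$, and $C\subset R$
because $R$ is normal.

The $t_1$-adic completion $\widehat C=C\otimes_{P_1}R$ is normal by excellence of
$C$. It is therefore a product of domains finite over $R$. The $R$-algebra map
$\widehat C\to R$ factors through one of these domains. It is injective on that
domain, since a nonzero ideal of a domain integral over $R$ meets
$R\setminus\{0\}$. So $R$ is a direct factor of $\widehat C$. Let $e\in C$ lift
the corresponding idempotent of $C/t_1C$. Then $W=\Spec C[1/e]$ and
$Z=\{t_1=0\}$ satisfy (i).

\smallskip
(ii) Let $x\in W\setminus Z$ be a point whose closure meets $Z$. We claim that
$\rho$ is defined and quasi-finite at $x$. Choose $\Spec V\to W$ sending the
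generic point to $x$ and the closed point into $Z$. By (i) it comes from a trait
$R\to V$, with kernel $\mathfrak p$ say. By (\ref{flat}),
$$\cO_{M',f'_\sigma(\mathfrak p)}\subset R_{\mathfrak p}\cap K=\cO_{W,x}.$$
So $\rho$ is defined at $x$, compatibly with $f'_\sigma$.

Now consider the points of $W(\overline E)$ that come from traits of $R$ over
finite extensions of $E$. They form an open set for the valuation topology: the
conditions are that finitely many generators of $\cO(W)$ be integral and that
$0<\val(t_1)<\infty$. This open set meets each fibre of $\rho$ in a finite set.
That follows from Lemma \ref{traits} for $M^1$, because the set (\ref{finite})
and the morphism $\Xi'\to\Xi$ are finite. A point of an $\overline E$-scheme of
finite type that is isolated for the valuation topology is isolated for the
Zariski topology. This proves the claim.

So the locus in $W\setminus Z$ where $\rho$ is undefined or not quasi-finite has
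closure disjoint from $Z$. Remove it by inverting a function congruent to $1$
modulo $t_1$; this preserves (i). Then $\rho$ is quasi-finite, separated and
birational on $W\setminus Z$, with normal target. By Zariski's main theorem it is
an open immersion.
\end{pf}

\section{Arithmetic toroidal compactifications.}

\subsubsection*{Gluing at the auxiliary level.}

\begin{prop}\label{glue}
The scheme $M'$ is dense and open in a proper normal $\Lambda$-scheme $M'_\Sigma$
whose completion along the boundary is $\fX'$, and in which the $W_\sigma$ are
open. The action of $G\times\fo_{D+}^\times$ on $M'$ extends to $M'_\Sigma$ and
induces the given action on $\fX'$.
\end{prop}

\begin{pf}
Work with one component of $M'$, with function field $K$, and with the charts
that map to it. Let $x\in\Spf R'_\sigma\subset\fX'$, so that $x$ is also a point
of $Z_\sigma$. The embedding of $K$ in the fraction field of the normal domain
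$\widehat\cO_{\fX',x}$ does not depend on $\sigma$, because the $f'_\sigma$ are
compatible with faces and units. By (\ref{flat}), neither does the local ring
\begin{equation}\label{local}
\cO_x:=\cO_{W_\sigma,x}=K\cap\widehat\cO_{\fX',x}.
\end{equation}
For $x\in M'$ put $\cO_x=\cO_{M',x}$.

We claim that \emph{every discrete valuation ring of $K$ containing $\Lambda$
dominates $\cO_x$ for exactly one $x\in M'\sqcup\fX'$}. Let $V$ be its completion
and let $p\in M'(E)$ be the point given by $K\subset E$. A centre on $M'$ amounts
to an extension of $p$ to $V$. By Proposition \ref{chart}, a centre
$x\in Z_\sigma$ amounts to a trait of $R'_\sigma$ with closed point $x$ and with
image $p$ under $f'$. Both conditions can be tested after a finite extension of
$E$. So the claim is Lemma \ref{traits}.

Glue $M'$ and the $W_\sigma$ along the open sets where the birational maps
between them are local isomorphisms. This identifies the points that have the
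same local ring in $K$, so the cocycle condition is automatic. A noetherian local
domain that is not a field is dominated by a discrete valuation ring of its
fraction field. The claim therefore shows that the rings $\cO_x$ are pairwise
distinct. So the glued scheme has underlying set $M'\sqcup\fX'$, and it is of
finite type. By the claim and the valuative criteria
\cite[Tags 0207, 0208]{St}, it is separated and proper.

Its completion along the boundary is glued from the $\Spf R'_\sigma$ along their
intersections in $\fX'$. The transition maps are the identity on each $\cO_x$,
hence on its completion $\widehat\cO_{\fX',x}$. So this formal scheme is $\fX'$.
Finally, by (\ref{local}) the group $G\times\fo_{D+}^\times$ permutes the rings
$\cO_x$ compatibly with its action on $\fX'$, which gives the last assertion.
\end{pf}

\subsubsection*{Construction at level $\Gamma$.}

Algebraic spaces are assumed quasi-separated. Let a finite group $H$ act on a
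separated $\Lambda$-scheme $Y$ of finite type. By a theorem of Deligne (see
\cite[\S\S4--5]{Ry}), there is a categorical quotient $Y/H$ among algebraic
spaces. It is separated and of finite type. The map $Y\to Y/H$ is finite and
surjective, and is \'etale locally of the form $\Spec B\to\Spec B^H$. A map of
this last form is a categorical quotient for any ring $B$.

These quotients commute with completion along an invariant closed subset. Indeed,
for an ideal $J\subset B^H$, the projective systems $B^H/J^k$ and $(B/J^kB)^H$
are pro-isomorphic by the Artin--Rees lemma. Below, quotients of formal schemes
are categorical quotients among formal algebraic spaces, and their existence is
part of the assertion. For a free action they are the usual \'etale quotients.

\begin{theo}\label{main}
{\rm(\cite[Thm.~7.2]{Dim})} Let $\Sigma$ be a $\Gamma$-admissible fan.

{\rm(i)} There are an open immersion $j:M^1\hookrightarrow M^1_\Sigma$ into a
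proper normal algebraic space over $\Lambda$ and an isomorphism
$$\varphi:\ \Xi_\Sigma^\wedge/\fo^\times=
\coprod_{\cC\bmod\fo^\times}
\big(S^\wedge_{\Sigma^\cC}\times\Spec\Lambda[\zeta_\cC]\big)\big/
\fo^\times_{\overline\cC,1}\ \overset\sim\longrightarrow\ M^{1\wedge}_\Sigma$$
onto the completion along the boundary, with the following property. For every
cone $\sigma$, the morphism $\Spf R_\sigma\to M^{1\wedge}_\Sigma$ given by
$\varphi$ is the completion of a morphism $\Spec R_\sigma\to M^1_\Sigma$ that
extends $f_\sigma$. Thus the universal HBAV pulls back to $(A_q,\lambda,\alpha)$
over $R_\sigma[1/t]$. Among algebraic spaces of finite type over $\Lambda$, this
property determines $(j,\varphi)$ up to a unique isomorphism.

{\rm(ii)} There are an open immersion $M\hookrightarrow M_\Sigma$ into a proper
normal algebraic space over $\Lambda$ and an isomorphism
$$\Xi_\Sigma^\wedge/U=\coprod_{\cC\bmod U}
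\big(S^\wedge_{\Sigma^\cC}\times\Spec\Lambda[\zeta_\cC]\big)\big/
\fo^\times_{\overline\cC}\ \overset\sim\longrightarrow\ M_\Sigma^\wedge .$$
\end{theo}

The term of index $\cC$ in (ii) is obtained by dividing first by $\fo_\cC^\times$
and then by $H_\cC$, which acts on both factors. It lies over
$\Lambda[\zeta_\cC]^{H_\cC}$. This twisted product is the correct meaning of the
expression
$(S^\wedge_{\Sigma^\cC}/\fo_\cC^\times)\times\Spec\Lambda[\zeta_\cC]^{H_\cC}$ in
\cite{Dim}, and similarly in (i). There is no twist at an unramified component,
that is, when $\fb'=\fb$.

\medskip
\begin{pf}
{\it Existence.} If $u\equiv1\bmod N$, then replacing $\lambda$ by $u^2\lambda$
acts trivially on $M'$. So $\fo_{D+}^\times$ acts on $M'_\Sigma$ through a finite
group, and we may put
$$M^1_\Sigma=M'_\Sigma/G,\qquad M_\Sigma=M'_\Sigma/(G\times\fo_{D+}^\times).$$
These spaces are proper and normal, and contain $M^1$ and $M$ as dense open
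subspaces. The actions of $G$ and $U$ on $\Xi'^{\wedge}_\Sigma$ commute, so
$$M^{1\wedge}_\Sigma=\fX'/G=(\Xi'^{\wedge}_\Sigma/G)/\fo^\times
=\Xi_\Sigma^\wedge/\fo^\times ,$$
and in the same way $M_\Sigma^\wedge=\Xi_\Sigma^\wedge/U$. Let $\sigma'$ run
through the cones of $\Xi'$ above a cone $\sigma$ of $\Xi$. The maps
$\Spec R'_{\sigma'}\to W_{\sigma'}\subset M'_\Sigma$ form a $G$-equivariant
family, and $(\prod R'_{\sigma'})^G=R_\sigma$. Passing to the quotient gives the
required morphism $\Spec R_\sigma\to M^1_\Sigma$.

\smallskip
\noindent{\it Uniqueness.} Let $Y$ be a second solution, of finite type. The
charts cover its boundary, so $M^1$ is dense in $Y$. Consider a map
$\Spec V\to Y$ with generic point in $M^1$ and closed point on the boundary.
Since $Y^\wedge\cong\fX'/G$, after a finite extension it comes from a trait of
$\Xi_\Sigma^\wedge$. By Lemma \ref{traits}, it is determined by its generic
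point, and that point is not in $M^1(V)$. So $Y$ is separated, by the valuative
criterion relative to a dense open subset (\cite[Thm.~4.19]{DM} and the remark
following it, applied to the diagonal).

For a cone $\sigma'$ of $\Xi'$, take the schematic closure in
$W_{\sigma'}\times Y$ of the graph of
$W_{\sigma'}\setminus Z_{\sigma'}\to M^1\subset Y$. Schematic closure commutes
with flat base change. As $Y$ is separated, over $R'_{\sigma'}$ this closure
becomes the graph of $\Spec R'_{\sigma'}\to\Spec R_\sigma\to Y$. Now
$\Spec R'_{\sigma'}$ and $W_{\sigma'}\setminus Z_{\sigma'}$ form a faithfully
flat cover of $W_{\sigma'}$. So the closure projects isomorphically onto
$W_{\sigma'}$, and it is the graph of a morphism $W_{\sigma'}\to Y$.

These morphisms glue to a $G$-invariant map $M'_\Sigma\to Y$. The induced map
$M^1_\Sigma\to Y$ is the identity on $M^1$ and the given isomorphism on
completions. It is thus \'etale and bijective on geometric points, hence an
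isomorphism. It is unique because $M^1$ is dense.
\end{pf}

\subsubsection*{Projective fans.}

The proof of the theorem is complete. The rest of the article concerns the two
points of interpretation raised in the introduction.

Call $\Sigma$ \emph{projective} if there is an $\fo^\times$-equivariant family of
positive concave functions $\psi^\cC$ on $F_{\R+}$ whose domains of linearity are
the maximal cones, with $\psi^\cC(y)=\Tr(\xi_\sigma y)$ on $\sigma$ and
$\xi_\sigma\in X$. Every admissible fan is projective if $d\le2$. For $d=2$,
interpolate $\Nm^{1/2}$ linearly between the rays, move its values on the
finitely many orbits of rays to nearby rational numbers, and clear denominators.

\begin{prop}
If $\Sigma$ is projective, then $M^1_\Sigma$ and $M_\Sigma$ are projective
$\Lambda$-schemes.
\end{prop}

\begin{pf}
This is the usual ampleness argument (compare \cite[V.5]{FC}, \cite{Lan17}). It
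suffices to show that each component $Y_0$ of $M'_\Sigma$ is projective. The
monomials $q^{\xi_\sigma}$ define an open invertible ideal on $\fX'$, hence an
invertible ideal $\mathcal J$ on $Y_0$. By strict concavity, $\mathcal J$ is
ample on the boundary.

By Gabber's lemma \cite{De}, there is a proper surjection $Y\to Y_0$, with $Y$
normal and integral, over which the universal abelian scheme extends to a
semi-abelian scheme $\mathcal G$. Testing on traits shows that the fibres of
$\mathcal G$ above the boundary are tori. A power of
$\omega=\det(\mathrm{Lie}\,\mathcal G)^\vee$ is generated by its global sections
(\cite[IX.2.1]{MB}, \cite[V.2.1]{FC}), which gives $Y\to\mathbb P^r_\Lambda$.
Since $\omega$ is torsion on the reduced fibres of $Y\to Y_0$, this map factors
through the Stein factorization $Y_1$, which is finite over $Y_0$.

On a complete smooth curve where $\omega$ has degree $0$, the abelian part of
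$\mathcal G$ is isotrivial \cite[V.2.2]{FC}. So every curve contracted by
$Y_1\to\mathbb P^r_\Lambda$ lies above the boundary. Hence $\mathcal J$ is ample
on the fibres of this map, and $Y_1$ is projective. Taking the norm of an ample
bundle to the normal scheme $Y_0$ shows that $Y_0$ is projective
\cite[6.6.1]{EGA}.
\end{pf}

\subsubsection*{Examples.}

\begin{ex}\label{ex:twist}
The product at a ramified cusp is twisted in general.
\end{ex}

Take $F=\Q(\sqrt2)$, $\fn=(3-\sqrt2)$ and $\fb'=\fn^{-1}\fb$. Then $n=7$, and
$H_{\cC,1}=(\Z/7)^\times$ because $1+\sqrt2\equiv4\bmod\fn$. With an untwisted
product, the chart would factor through
$S^\wedge_{\Sigma^\cC}\times\Spec\Lambda$. Two points $(q,\zeta_7)$ and
$(q,\zeta_7^2)$ of $\Xi(E)_+$ would then have the same image in $M^1(E)$. By
Lemma \ref{traits} they would differ by a unit $u$, and $u=\pm1$ since their
slopes are equal. But $\pm1$ sends $\zeta_7$ to $\zeta_7^{\pm1}$.

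\begin{ex}\label{ex:space}
For $d=3$ and $D=\Gm$, there is an admissible fan such that $M^1_\Sigma$ is not a
scheme.
\end{ex}

The obstruction is of the same kind as in Hironaka's example. Let $\cC$ be an
unramified component. Its stabilizer acts freely on $S^\wedge_{\Sigma^\cC}$,
through a group $U_0\cong\Z^2$ of totally positive units. Choose $y\in X^*_+$.
The cones over the faces of the convex hull of $U_0y$ form an admissible fan
\cite[II.5]{AMRT}. Subdivide it equivariantly into simplicial cones without
adding rays.

This triangulates the real torus $F_{\R+}/\R_{>0}U_0$ with one vertex, hence with
three edges and two triangles. Each triangle contains all three edges, since a
unit identifying two of its sides would fix a vertex or the triangle. In the
plane $\Tr=1$, six triangles surround each vertex. The six angles formed by two
consecutive triangles fall into two triples, each of sum $2\pi$. So at most two
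of them are $\ge\pi$, and one of the three edges is a diagonal of a strictly
convex quadrilateral. Replacing it equivariantly by the other diagonal gives a
second admissible fan.

For either fan, let $\psi$ be linear on the cones and equal to $1$ on $U_0y$.
This function is not convex. Otherwise $\psi(y+uy)\le2$ for all $u\in U_0$,
whereas $\Nm(y+uy)$ is unbounded and $\Nm^{1/3}/\psi$ is bounded. Moreover $\psi$
is strictly concave across at most one of the two diagonals. Let $\Sigma^\cC$ be
a fan for which it is not. Then no real multiple of $\psi$ is strictly concave
across all the walls. Choose any admissible fans on the other orbits of
components.

Suppose that $M^1_\Sigma\otimes\mathbb C$ is a scheme, and let $x$ be the point
given by a maximal cone of $\Sigma^\cC$. The complement of an affine
neighbourhood of $x$ is the support of an effective divisor. A multiple of it is
Cartier near the boundary component of $\cC$, because $\Sigma^\cC$ is simplicial.
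The three complete curves given by the edges all pass through $x$, so this
multiple has positive degree on each of them.

Pull it back to the boundary of $S_{\Sigma^\cC}$. Its degrees on the curves given
by the walls are the bends of a piecewise linear function on $\Sigma^\cC$, unique
up to a linear function. This holds around each ray because line bundles on a
complete toric surface are toric, and it holds globally because $F_{\R+}$ is
simply connected. As $H^1(U_0,F_\R)=0$, the function can be chosen
$U_0$-invariant, and it is then a multiple of $\psi$. The degrees are positive,
so it is strictly concave across every wall. This is a contradiction.

\end{document}
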